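\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand\ab{\mathrm{ab}}
\newcommand\eps{\varepsilon}
\newcommand\BB{\mathcal B}
\newcommand\CC{\mathcal C}
\newcommand\SH{\mathcal S_H}
\newcommand\UU{\mathcal U}
\newcommand\VV{\mathcal V}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\mm{\mathfrak{m}}

\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}

\title[The Noether problem for pointed Hopf algebras]
{An elementary solution of the Noether problem for pointed Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Kassel and Masuoka proved that the generic base algebra~$\BB_H$ of a
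finite-dimensional pointed Hopf algebra~$H$ is a localized polynomial algebra
on monomials of bounded degree, provided the abelianization of~$H$ is a group
algebra (as it always is in characteristic zero). We give a short proof of this
theorem from the definitions, with the same bounds. It requires neither flatness
theorems nor a decomposition of~$H$ as a smash coproduct.

A separate argument, based on Cramer's rule, shows that $\BB_H$ is a localization
of the coinvariants of the universal comodule algebra for every Hopf algebra~$H$.
This removes all hypotheses from their second main result.
\end{abstract}

\maketitle

\section{\large Introduction}

Let a finite group~$G$ act by translation on the variables of the rational
function field $k(t_g \mid g\in G)$. Noether's problem\,\cite{No} asks whether the
fixed field is again a rational function field over~$k$. Kassel and
Masuoka\,\cite{KM2} formulated a version of it for a finite-dimensional Hopf
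algebra~$H$, in terms of the \emph{generic base algebra}~$\BB_H$ of Aljadeff and
Kassel\,\cite{AK}: \emph{can $\BB_H$ be obtained by localizing a polynomial
algebra?} When $H$ is the algebra of functions on~$G$, the fraction field
of~$\BB_H$ is the fixed field above.

The main theorem of\,\cite{KM2} answers this question when $H$ is pointed and its
abelianization~$H_{\ab}$ is a group algebra, the latter condition being automatic
in characteristic zero. It asserts that
\[
\BB_H = k[u_1^{\pm 1}, \ldots, u_{\ell}^{\pm 1}, u_{\ell+1}, \ldots, u_n]
\]
for algebraically independent monomials~$u_i$ of explicitly bounded degree; here
$n = \dim H$ and $\ell$ is the number of group-like elements.

The original proof, the only one we know of, has two substantial parts. The first
identifies~$\BB_H$ with an algebra~$\CC_H$ of $H_{\ab}$-coinvariants. It relies,
through\,\cite{KM1}, on the flatness of commutative Hopf algebras over coideal
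subalgebras\,\cite{MW}, and on Takeuchi's theory of relative Hopf
modules\,\cite{Ta2}. The second computes~$\CC_H$ after writing~$H$ as a smash
coproduct compatible with the map $H\to H_{\ab}$. This decomposition is obtained
from an extension theorem for module coalgebra retractions\,\cite{Ma}, the
coradical filtration and Radford's biproduct.

In this note we prove the theorem (Theorem\,\ref{th-main}) without any of these
tools. For the first part we show that the $\BB_H$-module $\CC_H/\BB_H$ is
finitely generated and that its tensor square is zero; such a module vanishes
(Proposition\,\ref{prop-BC}). For the second part, any basis of~$H$ that contains
the group-like elements and is homogeneous for the coaction of~$H_{\ab}$ will do:
a triangular change of variables then produces the generators and their degrees
at once. The latter idea comes from the work of Iyer and Kassel\,\cite{IK} on Taft
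algebras. The three lemmas we need are essentially known; we give their sources
together with full proofs.

The second main result of\,\cite{KM2} says that, for a pointed Hopf algebra
satisfying a faithful flatness condition, $\BB_H$ is a localization of a
subalgebra~$\VV_H$ coming from polynomial identities. In Section\,\ref{sec-PI},
which is independent of the proof of the main theorem, we obtain this for all Hopf
algebras (Theorem\,\ref{th-loc}).

We work over an arbitrary field~$k$, and $\otimes$ stands for~$\otimes_k$.
Statements of\,\cite{IK, KM1, KM2} are numbered as in the arXiv versions.

\section{\large Preliminaries on Hopf algebras}\label{sec-prelim}

This section fixes the notation and records two lemmas.

\subsection{Convolution and coboundaries}\label{subsec-conv}

Let $H$ be a Hopf algebra, with coproduct $\Delta(x) = x_1\otimes x_2$,
counit~$\eps$ and antipode~$S$. The commutators $xy-yx$ generate a Hopf ideal; we
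write $q: H\to H_{\ab}$ for the quotient map. Every algebra map from~$H$ to a
commutative algebra factors through~$q$.

If $D$ is a coalgebra and $R$ a commutative algebra, then $\Hom(D,R)$ is an algebra
under the convolution $(f*a)(x) = f(x_1)\, a(x_2)$; it equals $R\otimes D^*$ when
$D$ is finite-dimensional. Inverses of linear maps are always convolution
inverses. The \emph{coboundary} of an invertible $f\in\Hom(H,R)$ is the element
$\partial f$ of $\Hom(H\otimes H,R)$ given by
\[
\partial f(x,y) = f(x_1)\, f(y_1)\, f^{-1}(x_2y_2) \, .
\]
Clearly $\partial(\varphi\circ f) = \varphi\circ\partial f$ for any map
$\varphi: R\to R'$ of commutative algebras.

The following computation is standard in the theory of cocycles; compare
\cite[Lemma\,2.1]{Me} and the proof of\,\cite[Prop.\,3.1]{KM1}.

\begin{lemma}\label{lem-cob}
Let $f, a\in\Hom(H,R)$ be invertible. Then $\partial(f*a) = \partial f$ if and only
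if $a$ is an algebra map.
\end{lemma}

\begin{proof}
Set $f'(x,y) = f(x)f(y)$ and $f''(x,y) = f(xy)$. The operations $f\mapsto f'$ and
$f\mapsto f''$ preserve the convolution and its unit, the first because $R$ is
commutative, the second because $H$ is a bialgebra. Hence
\[
\partial f = f' * (f'')^{-1}
\quad\text{and}\quad
\partial(f*a) = f' * a' * (a'')^{-1} * (f'')^{-1} \, .
\]
These are equal if and only if $a' = a''$, that is, $a$ is multiplicative. In that
case $a(1)$ is an invertible idempotent, so $a(1) = 1$.
\end{proof}

\subsection{Pointed Hopf algebras}\label{subsec-pointed}

Let $H$ be finite-dimensional and let $G$ be its group of group-like elements;
these are linearly independent. Restriction to~$G$ is a surjective algebra map
$H^*\to k^G$, whose kernel we denote by~$J$. That $H$ is \emph{pointed} means that
its coradical is~$k[G]$, or dually that $J$ is the Jacobson radical of~$H^*$
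(see\,\cite[Chap.\,5]{Mo}). We use pointedness only through the fact that $J$ is
then \emph{nilpotent}.

For the next lemma, compare \cite[Lemma\,2.1]{KM2} and \cite[Cor.\,5.3.5]{Mo}.

\begin{lemma}\label{lem-ab}
Let $H$ be finite-dimensional and pointed. If $H_{\ab}$ is a group algebra, or if
$k$ has characteristic zero, then $H_{\ab}$ is the algebra of the group
$\bar G = q(G)$.
\end{lemma}

\begin{proof}
The subalgebra $H_{\ab}^*$ of~$H^*$ has no non-zero nilpotent ideal. Indeed, in the
first case it is a product of copies of~$k$. In the second case, let $\bar k$ be an
algebraic closure of~$k$. Commutative Hopf algebras in characteristic zero are
reduced (Cartier's theorem, \cite[Sect.\,11.4]{Wa}), so $\bar k\otimes H_{\ab}$ is
the algebra of functions on a finite group, and its dual $\bar k\otimes H_{\ab}^*$
is semisimple by Maschke's theorem.

Therefore $H_{\ab}^*\cap J = 0$, which says that $q(G)$ spans~$H_{\ab}$.
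\end{proof}

\section{\large The generic base algebra}\label{sec-generic}

We recall the definition of~$\BB_H$ and then identify this algebra with the neutral
component of a grading.

\subsection{The generic cocycle}\label{subsec-def}

Let $H$ be a Hopf algebra, and $S(t_H)$ the symmetric algebra on a copy
$t_H = \{t_x \mid x\in H\}$ of the vector space~$H$. The map $t: x\mapsto t_x$ has
an inverse $x\mapsto t^{-1}_x$ in $\Hom(H,\Frac S(t_H))$;
see\,\cite[Lemma\,A.1]{AK}. If $g$ is group-like, then $t_g^{-1} = 1/t_g$. The
elements $t_x$ and~$t^{-1}_x$ generate an algebra~$\SH$, denoted
by~$S(t_H)_{\Theta}$ in\,\cite{AK, KM2}.

The \emph{generic cocycle} is $\sigma = \partial t$. Explicitly,
\[
\sigma(x,y) = t_{x_1}\, t_{y_1}\, t^{-1}_{x_2y_2} \, , \qquad
\sigma^{-1}(x,y) = t_{x_1y_1}\, t^{-1}_{x_2}\, t^{-1}_{y_2} \, .
\]
By definition, $\BB_H$ is the subalgebra of~$\SH$ generated by the values
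of~$\sigma$ and~$\sigma^{-1}$. It contains $t_1^{\pm1} = \sigma^{\pm1}(1,1)$.

\subsection{The weight grading}\label{subsec-weights}

Assume now that $H$ is finite-dimensional and pointed, and that $H_{\ab}$ is a group
algebra. By Lemma\,\ref{lem-ab} we have $H_{\ab} = k[\bar G]$ with $\bar G = q(G)$.
We say that $x\in H$ has \emph{weight} $\gamma\in\bar G$ if
\begin{equation}\label{eq-weight}
x_1\otimes q(x_2) = x\otimes\gamma \, .
\end{equation}
Like any comodule over a group algebra, $H$ is the direct sum of its weight spaces.
Each $g\in G$ has weight~$q(g)$, so we may complete~$G$ to a basis $G\sqcup X$
of~$H$ consisting of weight vectors. We fix such a basis.

Part\,(a) below goes back to\,\cite{Ta1} (see also\,\cite[Prop.\,B.2]{AK}), and
Part\,(b) to\,\cite[Lemma\,3.2]{KM1}.

\begin{lemma}\label{lem-S}
(a) We have $\SH = k[\, t_g^{\pm1},\, t_x \mid g\in G,\ x\in X\,]$.

(b) The $\BB_H$-module $\SH$ is finitely generated.
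\end{lemma}

\begin{proof}
(a) Let $L\subset\SH$ be the right-hand side. Modulo the nilpotent ideal
$L\otimes J$, the element $t$ of $\Hom(H,L) = L\otimes H^*$ becomes the unit
$(t_g)_{g\in G}$ of the product $\prod_{g\in G} L$. Thus $t$ is invertible in
$\Hom(H,L)$, and $L$ contains all values of~$t^{-1}$.

(b) The $\BB_H$-span of the finite-dimensional space~$t_H$ is closed under products,
since $t_x\, t_y = \sigma(x_1,y_1)\, t_{x_2y_2}$. It contains $1 = t_1^{-1}\, t_1$
and $t_g^{-1} = t_1^{-1}\,\sigma^{-1}(g,g^{-1})\, t_{g^{-1}}$ for $g\in G$. By\,(a)
it is all of~$\SH$.
\end{proof}

In view of\,(a), we obtain a $\bar G$-grading of the algebra~$\SH$ by giving each
variable~$t_x$ ($x\in G\sqcup X$) the weight of~$x$. Let $\CC_H$ be the component of
weight~$1$. We keep the word \emph{degree} for the usual degree of a polynomial.

\subsection{The neutral component}\label{subsec-BC}

The next proposition is the heart of the matter. It is the case we need
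of\,\cite[Prop.\,3.4]{KM2}, where the equality is derived from faithful flatness.
Step\,3 below adapts the classical proof that a finite epimorphism of commutative
rings is surjective (see\,\cite{St}).

\begin{prop}\label{prop-BC}
Under the assumptions of Section\,\ref{subsec-weights}, we have $\BB_H = \CC_H$.
\end{prop}

\begin{proof}
\emph{Step 1: $\BB_H\subset\CC_H$.}
Let $\delta:\SH\to\SH\otimes k[\bar G]$ be the algebra map sending an element~$s$ of
weight~$\gamma$ to $s\otimes\gamma$. View $t$ and~$q$ as maps from~$H$ to
$\SH\otimes k[\bar G]$. Then $\delta\circ t = t*q$ by\,\eqref{eq-weight}. Since $q$
is an algebra map, with inverse $q\circ S$, Lemma\,\ref{lem-cob} gives
\[
\delta\circ\sigma = \partial(t*q) = \partial t = \sigma\otimes 1 \, .
\]
Taking inverses, we get $\delta\circ\sigma^{-1} = \sigma^{-1}\otimes 1$. So the
generators of~$\BB_H$ have weight~$1$.

\smallskip
\emph{Step 2: in the commutative algebra $R = \SH\otimes_{\BB_H}\SH$ we have
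$1\otimes c = c\otimes 1$ for all $c\in\CC_H$.}
The algebra maps $i(s) = s\otimes 1$ and $j(s) = 1\otimes s$ from~$\SH$ to~$R$ agree
on the values of~$\sigma$, so that $\partial(i\circ t) = \partial(j\circ t)$. By
Lemma\,\ref{lem-cob}, $(i\circ t)^{-1}*(j\circ t)$ is an algebra map $H\to R$. It
therefore equals $a\circ q$ for some algebra map $a: k[\bar G]\to R$. If $x\in H$
has weight~$\gamma$, then
\[
j(t_x) = i(t_{x_1})\, a(q(x_2)) = i(t_x)\, a(\gamma) \, .
\]
By multiplicativity, $j(s) = i(s)\, a(\gamma)$ for every Laurent monomial $s\in\SH$
of weight~$\gamma$. The claim is the case $\gamma = 1$.

\smallskip
\emph{Step 3: the $\BB_H$-module $M = \CC_H/\BB_H$ is zero.}
Let $\pi:\SH\to M$ send an element to the class of its component of weight~$1$. This
map is surjective, and it is $\BB_H$-linear by Step\,1. For $c,c'\in\CC_H$, Step\,2
gives $c\otimes c' = cc'\otimes 1$ in~$R$. Applying $\pi\otimes\pi$, we obtain
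\[
\pi(c)\otimes\pi(c') = \pi(cc')\otimes\pi(1) = 0 \, .
\]
Hence $M\otimes_{\BB_H}M = 0$. Now $M$ is finitely generated by
Lemma\,\ref{lem-S}\,(b). If it were non-zero, it would map onto $\BB_H/\mm$ for some
maximal ideal~$\mm$, and then so would $M\otimes_{\BB_H}M$. Thus $M=0$.
\end{proof}

\section{\large The generalized Noether problem}\label{sec-GNP}

We can now read off the structure of~$\BB_H$.

Write the finite abelian group~$\bar G$ as a direct product of non-trivial cyclic
groups $\langle\gamma_1\rangle,\ldots,\langle\gamma_r\rangle$ of prime power orders
$m_1,\ldots,m_r$, and put $d = m_1+\cdots+m_r$. Thus $d=r=0$ when $\bar G$ is trivial.

\begin{theorem}[{\cite[Th.\,4.4 and Th.\,4.6]{KM2}}]\label{th-main}
Let $H$ be a pointed Hopf algebra of finite dimension~$n$, let $G$ be its group of
group-like elements, and $\ell = \card G$. Suppose that $H_{\ab}$ is a group algebra,
which is always so in characteristic zero. Then
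\[
\BB_H = k[u_1^{\pm 1}, \ldots, u_{\ell}^{\pm 1}, u_{\ell+1}, \ldots, u_n]
\]
for algebraically independent monomials $u_1,\ldots,u_n\in S(t_H)$. The first~$\ell$
of them involve only the variables~$t_g$ ($g\in G$) and have degree $\leq d-r+1$; the
others have degree $\leq 2$. In particular, $\BB_H$ is a localization of a polynomial
algebra in $n$~variables.
\end{theorem}

Before\,\cite{KM2}, the algebra~$\BB_H$ had been determined for group algebras
in\,\cite{AHN}, for the Sweedler algebra in\,\cite{AK}, and for three families
including the Taft algebras in\,\cite{IK}. The monomials $u_1,\ldots,u_\ell$ below
are those of\,\cite[Lemma\,4.7]{KM2}; the remaining ones are modelled
on\,\cite[Th.\,2.1]{IK}.

\begin{proof}
The assertion on characteristic zero is contained in Lemma\,\ref{lem-ab}. Lift
each~$\gamma_i$ to an element $g_i\in G$, and set $z_i = t_{g_i}$ and
$G' = G\setminus\{g_1,\ldots,g_r\}$. We multiply each of the other variables by a
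unit so as to bring its weight to~$1$:
\[
v_g = t_g\, z_1^{a_1}\cdots z_r^{a_r} \quad (g\in G') \, , \qquad
v_x = t_x\, t_h \quad (x\in X) \, .
\]
Here the exponents $0\leq a_i<m_i$ are defined by
$q(g)^{-1} = \gamma_1^{a_1}\cdots\gamma_r^{a_r}$, and $h\in G$ is any lift of the
inverse of the weight of~$x$. These equations can be solved first for the~$t_g$ and
then for the~$t_x$. So by Lemma\,\ref{lem-S}\,(a),
\[
\SH = A[z_1^{\pm1},\ldots,z_r^{\pm1}] \, , \quad\text{where}\quad
A = k[\, v_g^{\pm1},\, v_x \mid g\in G',\ x\in X\,] \, .
\]
The $n$ elements $z_i, v_g, v_x$ generate the field $\Frac S(t_H)$ of transcendence
degree~$n$, hence are algebraically independent. All elements of~$A$ have weight~$1$,
and $z_1^{b_1}\cdots z_r^{b_r}$ has weight~$1$ exactly when $m_i$ divides~$b_i$ for
every~$i$. By Proposition\,\ref{prop-BC},
\[
\BB_H = \CC_H = A[z_1^{\pm m_1},\ldots,z_r^{\pm m_r}] \, .
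\]
Take for $u_1,\ldots,u_\ell$ the monomials $z_i^{m_i}$ and~$v_g$, whose degrees are at
most $1+\sum_i\,(m_i-1) = d-r+1$, and for $u_{\ell+1},\ldots,u_n$ the quadratic
monomials~$v_x$.
\end{proof}

\section{\large Polynomial identities}\label{sec-PI}

We turn to the second localization problem of\,\cite{KM2}. From now on $H$ is an
arbitrary Hopf algebra, possibly of infinite dimension.

\subsection{The coinvariants of the universal comodule algebra}\label{subsec-VH}

The universal comodule algebra~$\UU_H$ of\,\cite{AK} is the quotient of the tensor
algebra on~$H$ by the kernel of the algebra map to $S(t_H)\otimes H$ that sends
$x\in H$ to
\[
\xi_x = t_{x_1}\otimes x_2 \, .
\]
We identify~$\UU_H$ with the subalgebra generated by the~$\xi_x$. Its algebra of
coinvariants is then $\VV_H = \{ v\in S(t_H) \mid v\otimes 1\in\UU_H \}$.

Let us recall why $\VV_H\subset\BB_H$ (see\,\cite{AK}). Since
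$\xi_x\,\xi_y = \sigma(x_1,y_1)\,\xi_{x_2y_2}$ and $1 = t_1^{-1}\xi_1$, the
algebra~$\UU_H$ lies in the $\BB_H$-span of the~$\xi_x$ inside $\SH\otimes H$. The
$\BB_H$-linear map $s\otimes x\mapsto s\, t_1\, t_x^{-1}$ sends $\xi_x$
to~$\eps(x)\,t_1$, hence $\UU_H$ into~$\BB_H$; and it sends $v\otimes 1$ to~$v$.

\subsection{The localization theorem}\label{subsec-loc}

Let $T$ be the multiplicative set of those elements of~$\VV_H$ that are invertible
in~$\BB_H$.

\begin{theorem}\label{th-loc}
For every Hopf algebra~$H$ we have $\BB_H = T^{-1}\VV_H$.
\end{theorem}

That $\BB_H$ is a localization of~$\VV_H$ was known for cocommutative Hopf
algebras\,\cite[Remark\,4.6]{KM1}, for pointed ones such that $\SH$ is faithfully flat
over~$\BB_H$ \cite[Th.\,5.4]{KM2}, and, by a result of Iyer\,\cite[Th.\,5.5]{KM2}, for
the functions on a finite group whose order is invertible in~$k$. The maps $P$ and~$Q$
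below, and the fact that the values of $P^{\pm1}$ and~$Q^{\pm1}$ generate~$\BB_H$, come
from\,\cite{AK} and\,\cite[Sect.\,4]{KM1}. We add only a determinant argument, similar to
the one by which $t$ is inverted in\,\cite{Ta1}.

\begin{proof}
We first claim that, if $D$ is a coalgebra and a linear map $f: D\to\VV_H$ is invertible
in $\Hom(D,\BB_H)$, then $f^{-1}$ takes its values in~$T^{-1}\VV_H$. As $D$ is the union
of its finite-dimensional subcoalgebras, we may assume $\dim D<\infty$. Left
multiplication by~$f$ is then an automorphism of the free $\BB_H$-module
$\BB_H\otimes D^*$, and its matrix in a basis of~$D^*$ has entries in~$\VV_H$. The
determinant thus belongs to~$T$, and by Cramer's rule the inverse matrix has entries
in~$T^{-1}\VV_H$. Applying this matrix to the unit $1\otimes\eps$ proves the claim.

Now set $P(x) = t_{x_1}\, t_{S(x_2)}$ and $Q(x,y) = t_{x_1}\, t_{y_1}\, t_{S(x_2y_2)}$.
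These elements lie in~$\VV_H$, because
\[
\xi_{x_1}\,\xi_{S(x_2)} = P(x)\otimes 1
\quad\text{and}\quad
\xi_{x_1}\,\xi_{y_1}\,\xi_{S(x_2y_2)} = Q(x,y)\otimes 1 \, .
\]
The map $P = t*(t\circ S)$ is invertible in $\Hom(H,\BB_H)$, with
\[
P^{-1}(x) = t^{-1}_{S(x_1)}\, t^{-1}_{x_2} = t_1^{-1}\,\sigma^{-1}(S(x_1),x_2) \, .
\]
Writing $P''(x,y) = P(xy)$, we have $Q = \sigma*P''$, so $Q$ is invertible in
$\Hom(H\otimes H,\BB_H)$. By the claim, $P^{-1}$ and~$Q^{-1}$ take their values
in~$T^{-1}\VV_H$. Hence so do $\sigma = Q*(P'')^{-1}$ and $\sigma^{-1} = P''*Q^{-1}$,
whose values generate~$\BB_H$.
\end{proof}

\begin{rem}
The following example shows that finite generation is essential in
Proposition\,\ref{prop-BC}, and that Theorem\,\ref{th-loc} goes
beyond\,\cite[Th.\,5.4]{KM2} even for pointed Hopf algebras. In characteristic~$\neq 2$,
let
\[
H = k\langle\, g^{\pm1},x \mid xg = -gx,\ x^2 = 1-g^2\,\rangle \, ,
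\]
with $g$ group-like and $\Delta(x) = g\otimes x + x\otimes 1$. This pointed Hopf algebra
has the basis $\{g^a, g^ax\}_{a\in\ZZ}$, and $H_{\ab} = k[g]/(g^2-1)$ is a group algebra.
The algebra $\SH = k[\,t_{g^a}^{\pm1},\, t_{g^ax} \mid a\in\ZZ\,]$ is graded as before,
and $1/t_{g^2}$ belongs to~$\CC_H$.

The algebra map $\SH\to k[z^{\pm1}]$ given by $t_{g^a}\mapsto z^a$ and $t_{g^ax}\mapsto 0$
sends $\sigma^{\pm1}(g^ax,g^bx)$ to $\pm(-1)^b(z^2-1)$, and the values of~$\sigma^{\pm1}$ on
all other pairs of basis elements to $0$ or~$1$. It therefore maps $\BB_H$ into~$k[z^2]$,
whereas it maps $1/t_{g^2}$ to~$z^{-2}$. So $\BB_H\neq\CC_H$. For a pointed Hopf algebra
this is equivalent to $\SH$ not being faithfully flat over~$\BB_H$,
by\,\cite[Lemma\,3.11]{KM1}.
\end{rem}

\end{document}
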